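\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{mproblem}{Main Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CS}{\mathcal S}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
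\newcommand{\Krat}{\mathcal K_{\mathrm{rat}}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\DeclareMathOperator{\cost}{cost}

\title{Sharp joint ergodicity criteria for nilpotent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the joint ergodicity criteria of Frantzikinakis and Kuca to
actions of nilpotent groups. For an ergodic action of an $s$-step
nilpotent group, arbitrary sequences in the group are jointly ergodic if
and only if the distal factor is characteristic for them and they are
jointly ergodic on the Host-Kra factor of order $2^{s-1}$. The order
$2^{s-1}$ is optimal, even for polynomial iterates of totally ergodic
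affine maps of a torus. Hence the criterion of order $s$ proposed by
Koutsogiannis, Kuca and Sun holds for $s\le2$ and fails for all $s\ge3$.
For polynomial sequences, we replace the condition on the distal factor by
the ergodicity of the groups generated by the pairwise differences. This
gives necessary and sufficient conditions for the joint ergodicity of
arbitrary one-variable polynomial families in nilpotent groups of every
step. The main tool is a degree lowering argument that works without
commutativity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: joint ergodicity without commutativity}

The first thing one wants to know about a multiple ergodic average is
whether its terms behave independently in the limit. Throughout, $H$ is a
finitely generated nilpotent group of step at most $s\ge1$. An
\emph{$H$-system} is a measure-preserving action $(h,x)\mapsto hx$ on a
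standard probability space $(X,\mu)$.

\begin{definition}[Joint ergodicity]
Sequences $g_1,\ldots,g_\ell\colon\Z^d\to H$ are \emph{jointly ergodic} if
for all $f_1,\ldots,f_\ell\in L^\infty(\mu)$, the averages
\begin{equation}\label{E:average}
\E_{n\in[N]^d}f_1(g_1(n)x)\cdots f_\ell(g_\ell(n)x)
\end{equation}
converge to $\prod_j\int f_j\,d\mu$ in $L^2(\mu)$. They are \emph{jointly
ergodic on a factor $\CY$} if this holds for $\CY$-measurable functions.
The factor $\CY$ is \emph{characteristic} if \eqref{E:average} tends to
$0$ in $L^2(\mu)$ whenever $\E(f_j|\CY)=0$ for some $j$.
\end{definition}

Berend and Bergelson \cite{BB84} introduced this notion and characterized
it for linear iterates of commuting transformations. Much of the recent
progress, surveyed in \cite{Ku26}, rests on a criterion of Frantzikinakis
\cite{Fr23} and its extensions by Best and Ferr\'e Moragues \cite{BFM22}
and Frantzikinakis and Kuca \cite{FK25}. It states that for commuting
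ergodic transformations, sequences controlled by a Host-Kra seminorm of
any degree are jointly ergodic as soon as they are jointly ergodic on the
Kronecker factor.

Much less is known for nilpotent groups. Walsh \cite{Wa12} proved that
polynomial averages converge. Bergelson and Leibman \cite{BL02}
characterized the joint ergodicity of two linear sequences. Koutsogiannis,
Kuca and Sun \cite[Theorems 1.5 and 1.15]{KKS} treated
distinct-degree polynomial iterates in 2-step nilpotent groups. They also
showed that the Kronecker factor no longer decides joint ergodicity when
$s=2$ \cite[Theorem 1.16]{KKS}, and that the degree lowering argument
behind the abelian criterion breaks down. They asked for a substitute for
that argument, and posed the following question
\cite[Problems 3, 15 and 16]{KKS}.

\begin{mproblem}
Is joint ergodicity in $s$-step nilpotent systems decided, given seminorm
control, on the Host-Kra factor of order $s$? If not, does some order
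depending only on $s$ suffice?
\end{mproblem}

We show that the correct order is $2^{s-1}$.

\subsection{Nilpotent joint ergodicity criteria}

Let $\CZ_k$ be the Host-Kra factor of order $k$ of the $H$-action; it is
defined in Section~\ref{S:cubes}. For ergodic actions, it is an inverse
limit of $k$-step nilsystems by a theorem of Candela and Szegedy
\cite[Theorem 1.2]{CS23}. Let $\CZ_\infty=\bigvee_k\CZ_k$, and let
$\CD\supseteq\CZ_\infty$ be the maximal distal factor.

\begin{theorem}\label{T:criteria}
Let $(X,\mu)$ be an ergodic $H$-system, and let
$g_1,\ldots,g_\ell\colon\Z^d\to H$ be arbitrary sequences. They are jointly
ergodic if and only if the following two conditions hold:
\begin{enumerate}[(i)]
\item the distal factor $\CD$ is characteristic for them;
\item they are jointly ergodic on $\CZ_{2^{s-1}}$.
\end{enumerate}
\end{theorem}

Condition (i) is vacuous for distal systems, and in particular for
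nilsystems. It also follows from Host-Kra seminorm estimates, which gives
the criterion in the form requested in \cite[Problem 15]{KKS}. Below,
$\nnorm{\cdot}_{m,T}$ is the Host-Kra seminorm of degree $m$ of $T$. The
ergodicity of each $T_j$ is of course necessary for joint ergodicity.

\begin{corollary}\label{C:criteria}
Let $T_1,\ldots,T_\ell$ be ergodic transformations generating an $s$-step
nilpotent group, and let $a_1,\ldots,a_\ell\colon\N\to\Z$. Then
$T_1^{a_1(n)},\ldots,T_\ell^{a_\ell(n)}$ are jointly ergodic if and only
if:
\begin{enumerate}[(i)]
\item for some $m\in\N$, the averages \eqref{E:average} tend to $0$ in
$L^2(\mu)$ whenever $\nnorm{f_j}_{m,T_j}=0$ for some $j$;
\item the sequences are jointly ergodic on $\CZ_{2^{s-1}}$.
\end{enumerate}
\end{corollary}

For $s=1$ this is the criterion of \cite{FK25}, and for $s=2$ it confirms
the proposal of \cite{KKS}. The exponential growth in $s$ cannot be
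avoided.

\begin{theorem}\label{T:sharp}
For every $s\ge2$, there are totally ergodic unipotent affine maps
$T_1,\ldots,T_\ell$ of a torus, generating an $s$-step nilpotent group, and
polynomials $p_1,\ldots,p_\ell\in\Z[n]$, such that
$T_1^{p_1(n)},\ldots,T_\ell^{p_\ell(n)}$ are jointly ergodic on
$\CZ_{2^{s-1}-1}$ but are not jointly ergodic.
\end{theorem}

Since $2^{s-1}-1\ge s$ for $s\ge3$, these examples disprove the statements
proposed in \cite[Problems 15 and 16]{KKS} for all such $s$.

\subsection{Polynomial sequences}

A \emph{polynomial sequence} in $H$ is a sequence
$g(n)=h_1^{p_1(n)}\cdots h_t^{p_t(n)}$, where $h_i\in H$ and
$p_i\colon\Z^d\to\Z$ are polynomials with $p_i(0)=0$. Constant terms could
be absorbed into the functions $f_j$, so the normalization loses nothing.
Given polynomial sequences $g_1,\ldots,g_\ell$, put $g_0=e$ and define the
\emph{difference groups}
\[
H_{i,j}:=\langle g_i(n)g_j(n)\inv\colon n\in\Z^d\rangle,
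\qquad 0\le i<j\le\ell.
\]
Let $\Krat(H)$ be the factor generated by the sets invariant under
finite-index subgroups of $H$.

\begin{theorem}\label{T:polynomial}
Let $(X,\mu)$ be an $H$-system, let $\ell\ge2$, and let
$g_1,\ldots,g_\ell\colon\Z\to H$ be polynomial sequences. They are jointly
ergodic if and only if:
\begin{enumerate}[(i)]
\item every difference group acts ergodically;
\item they are jointly ergodic on $\CZ_{2^{s-1}}$.
\end{enumerate}
The same holds for any number $\ell$ of polynomial sequences on $\Z^d$,
provided that $d<\ell$ or that $\Krat(H)$ is finite.
\end{theorem}

This is a nilpotent counterpart of the joint ergodicity conjecture, which
was proved for abelian groups in \cite[Theorem 1.13]{KKS} and whose literal
extension fails by \cite[Theorem 1.14]{KKS}. We assume nothing about the
degrees or the linear independence of the polynomials. The link between
Theorems~\ref{T:criteria} and~\ref{T:polynomial} is the following result.

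\begin{theorem}\label{T:characteristic}
Let $(X,\mu)$ be an $H$-system with $\Krat(H)$ finite, and let
$g_1,\ldots,g_\ell\colon\Z^d\to H$ be polynomial sequences whose difference
groups all act ergodically. Then $\CZ_\infty$ is characteristic for them.
\end{theorem}

Combined with an equidistribution theorem from \cite{KKS},
Theorem~\ref{T:polynomial} also contains \cite[Conjecture 1.7]{KKS}, on
independent polynomials, as a special case. This is explained at the end of
Section~\ref{S:proofs}.

\subsection{Notation and standard tools}\label{SS:notation}

We write $[N]=\{1,\ldots,N\}$, $\CC z=\bar z$, and
\[
\kappa:=2^{s-1}.
\]
The lower central series of $H$ is
$H=\gamma_0=\gamma_1\supseteq\gamma_2\supseteq\cdots$. The $\sigma$-algebra
of $K$-invariant sets is $\CI(K)$, and a subgroup is \emph{ergodic} if it
acts ergodically. A function is \emph{1-bounded} if its modulus is at most
$1$. Limits of functions are taken in $L^2$.

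\subsubsection*{Averages over groups}
We use Walsh's theorem in the form proved by Zorin-Kranich
\cite[Theorem 1.1]{ZK16}. If $G$ is a countable amenable group and
$p_1,\ldots,p_t\colon G\to H$ are polynomial maps, then for bounded $f_i$
the averages of $\prod_if_i\circ p_i(g)$ converge along every left
F{\o}lner sequence, always to the same limit. We denote such limits by
$\E_{g\in G}$. Polynomial maps include constants, homomorphisms and
polynomial sequences, and they form a group under pointwise multiplication.

When the $p_i$ are products of constants and homomorphisms, we call
$c(g)=\int\prod_if_i\circ p_i(g)\,d\mu$ a \emph{correlation} on $G$. Every
left-invariant mean assigns to it the value $\E_{g\in G}c(g)$. In
particular, averages over a product of groups may be computed as iterated
averages in any order; compare \cite[Lemma 1.1]{BL15}.

\begin{lemma}\label{L:coordinates}
Let $G_1,\ldots,G_t$ be subgroups of a countable nilpotent group $G$.
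Suppose that there are distinct indices $i_1,\ldots,i_u$ such that each
$N_j:=G_{i_1}\cdots G_{i_j}$ is a normal subgroup of $G$, and $N_u=G$. Then
every correlation $c$ on $G$ satisfies
\[
\E_{g_1\in G_1,\ldots,g_t\in G_t}c(g_1\cdots g_t)=\E_{g\in G}c(g).
\]
\end{lemma}

\begin{proof}
Put $N_0=\{e\}$ and $c_j(x)=\E_{n\in N_j}c(nx)$. By normality,
$\E_{n\in N_j}c(anb)=c_j(ab)$. If $m,m'$ are left-invariant means on
$G_{i_j}$ and $N_{j-1}$, then $F\mapsto m_gm'_nF(gn)$ is a left-invariant
mean on $N_j$. Applying it to $F(x)=c(axb)$ gives
$m_gc_{j-1}(agb)=c_j(ab)$. Now average over $g_{i_1},\ldots,g_{i_u}$ in
this order, and note that $c_u$ is constant.
\end{proof}

\subsubsection*{The distal factor}
We use the Furstenberg-Zimmer structure theorem \cite{Fu77,Zi76}; see
\cite[Chapters 9 and 10]{Gl03}. An ergodic system is a relatively weakly
mixing extension of $\CD$. The factor $\CD$ is obtained from the trivial
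factor by a transfinite sequence of isometric extensions and inverse
limits. Every ergodic isometric extension of a system $Y$ is an
intermediate factor of an ergodic compact group extension of $Y$.

\section{Plan of the paper and main ideas}

The proofs use four ingredients:
\begin{enumerate}[(i)]
\item a \emph{nilpotent degree lowering} argument (Section~\ref{S:lowering}),
which yields Theorem~\ref{T:criteria};
\item a \emph{comparison of the seminorms of $H$ and of its ergodic
subgroups} (Section~\ref{S:comparison});
\item a \emph{PET induction in arbitrary step} (Section~\ref{S:PET}), which
together with (ii) yields Theorem~\ref{T:characteristic};
\item a \emph{module over a free nilpotent Lie algebra}
(Section~\ref{S:sharp}), which yields Theorem~\ref{T:sharp}.
\end{enumerate}
Section~\ref{S:cubes} sets up the seminorms, and Section~\ref{S:proofs}
assembles the pieces. The present section is motivational, and nothing in
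it is used later.

\subsection{Where $2^{s-1}$ comes from}
For an affine action on a torus, characters and constants form a module
$V$ over the Lie algebra of $H$. Joint ergodicity of polynomial sequences
fails when there is a nontrivial identity $\sum_jg_j(n)v_j=\text{const}$ in
$V$. Any operator commuting with $H$ turns this into another identity. In a
minimal counterexample, a product of Lie algebra elements that commutes
with $H$ must therefore map $V$ into the constants. In the abelian case,
this forces the $v_j$ to be eigenfunctions.

In general, give a commutator of length $a$ the \emph{cost} $2^{a-1}$, and
add costs over products. We claim that all products of cost greater than
$\kappa$ vanish. For a single factor, this is $s$-step nilpotence. Suppose
that it holds for $r$ factors, and take a product of $r+1$ factors.
Merging two factors into their bracket does not decrease the cost, so we
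may move the cheapest factor to the left. Commuting the other $r$ factors
with a generator doubles the cost of one of them, which makes up for the
missing factor. So their product commutes with $H$, and hence maps $V$ into
the constants, which the last factor kills. In particular, any $\kappa+1$
derivatives annihilate $V$.

\subsection{Degree lowering}
The method of Peluse and Prendiville \cite{Pe19,PP24}, brought into
ergodic theory in \cite{Fr23}, needs derivatives to commute with the
iterates $g_j(n)$. In our setting they do not. We show that they may be
commuted nonetheless, up to errors that the Cauchy-Schwarz inequality
removes, if the system is structured with respect to every tuple of
directions obtained by replacing one direction with its commutator with
$H$. The cost then prescribes the order in which to treat the tuples.

\subsection{PET and ergodic subgroups}
We view each term $f_j(g_j(n)x)$ as a function of $(x,n)$ that is invariant
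under an element of a larger nilpotent group. In this form, the PET
induction of Bergelson \cite{Be87} and Leibman \cite{Le98} needs no
tracking of coefficients. It controls a $K$-invariant function by
derivatives along elements that normalize $K$ and lie outside it. We then
enlarge $K$ until it becomes ergodic, in the spirit of the seminorm
smoothing of \cite{FK25,KKS}.

\section{Cubes, seminorms and factors}\label{S:cubes}

This section adapts the constructions of Host and Kra \cite{HK05}, Host
\cite{Ho09}, and Candela and Szegedy \cite{CS23} to multiparameter
filtrations, which appear in \cite{GTZ12}.

\subsection{Cube groups and cubic measures}
We identify the vertices of the $r$-dimensional cube, $r\ge1$, with the
subsets $\eps\subseteq[r]$.

\begin{definition}[Cube groups]
An \emph{$r$-fold filtration} is a family $\bA=(A_S)_{S\subseteq[r]}$ of
subgroups of $H$ such that $A_{S'}\subseteq A_S$ for $S\subseteq S'$, and
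$[A_S,A_{S'}]\subseteq A_{S\cup S'}$ for all $S,S'$. For $h\in H$, let
$h^S$ be the tuple equal to $h$ at the vertices $\eps\supseteq S$ and to
$e$ elsewhere. The group $Q(\bA)$ is generated by the $h^S$ with
$h\in A_S$, and $Q_0(\bA)$ by those with $S\ne\emptyset$.
\end{definition}

We have $[h^S,k^{S'}]=[h,k]^{S\cup S'}$. So if $\CS$ is a family of sets
closed under taking supersets, then $\prod_{S\in\CS}\{h^S\colon h\in A_S\}$,
ordered by decreasing $|S|$, is a normal subgroup of $Q(\bA)$. It consists
exactly of the $q\in Q(\bA)$ with $q_\eps=e$ for all $\eps\notin\CS$. The
group $Q(\bA)$ is preserved by the reflections of the cube, because
reflection in a direction $i\in S$ maps $h^S$ to
$h^{S\setminus\{i\}}(h^S)\inv$.

Define a coupling $\mu_\bA$ of $2^r$ copies of $\mu$ by
\[
\int\bigotimes_\eps f_\eps\,d\mu_\bA
:=\E_{q\in Q(\bA)}\int\prod_\eps f_\eps(q_\eps x)\,d\mu(x).
\]
It is invariant under $Q(\bA)$, under reflections, and under the diagonal
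action of any measure-preserving transformation that commutes with $H$. Put
\[
\nnorm{f}_\bA^{2^r}:=\int\bigotimes_\eps\CC^{|\eps|}f\,d\mu_\bA.
\]
This is nonnegative by Lemma~\ref{L:CS} below. For a subgroup $K\le H$, we
also use the seminorm defined by iterated derivatives,
\[
\norm{f}_{\square^r(K)}^{2^r}:=\E_{k_1^0,k_1^1,\ldots,k_r^0,k_r^1\in K}
\int\prod_{\eps\in\{0,1\}^r}\CC^{|\eps|}
f(k_1^{\eps_1}\cdots k_r^{\eps_r}x)\,d\mu(x).
\]
Here the superscripts are indices. For $K=\langle T\rangle$, this is
$\nnorm{f}_{r,T}$.

\subsection{Cauchy-Schwarz inequalities}
Fix any order on the nonempty subsets of $[r]$. For
$\bh=(h_S)_{S\ne\emptyset}$ with $h_S\in A_S$, put
\[
q(\bh):=\prod_Sh_S^S,\qquad \pi(\bh):=q(\bh)_{[r]}=\prod_Sh_S.
\]
A function of $\bh$ \emph{misses $i$} if it does not depend on the $h_S$
with $i\in S$. For example, $q(\bh)_\eps$ misses every $i\notin\eps$.

We also use doubled variables $\tilde\bh=(h_{S,\eta})_{\eta\subseteq S}$
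with $h_{S,\eta}\in A_S$. Put $\bh^\eps=(h_{S,\eps\cap S})_S$ and
$\tilde q=(\pi(\bh^\eps))_\eps$, so that $\tilde q\in Q(\bA)$. If $c$ is a
correlation on $Q(\bA)$ with $c(qh^\emptyset)=c(q)$ for
$h\in A_\emptyset$, then Lemma~\ref{L:coordinates} gives
\begin{equation}\label{E:parametrizations}
\E_{\tilde\bh}c(\tilde q)=\E_{\bh}c(q(\bh))
=\E_{q\in Q_0(\bA)}c(q)=\E_{q\in Q(\bA)}c(q).
\end{equation}

\begin{lemma}\label{L:CS}
Let $h_S$ and all its copies $h_{S,\eta}$ range over a finite set $F_S$.
Let $G$ be a $\C^k$-valued function of $\bh$ with first coordinate $G_1$,
and let $b_i$ be a 1-bounded function missing $i$. Then
\[
\Bigl|\E_{\bh}G_1(\bh)\prod_{i=1}^rb_i(\bh)\Bigr|^{2^r}
\le\E_{\tilde\bh}\prod_{\eps\not\ni1}\CC^{|\eps|}
\bigl\langle G(\bh^\eps),G(\bh^{\eps\cup\{1\}})\bigr\rangle.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality in the variables $h_S$ with
$1\notin S$ to remove $b_1$. Bound the first coordinate of the inner
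average by its norm, and expand the square. This doubles the variables with
$1\in S$. For $i\ge2$, both copies of $b_i$ are independent of all copies
of the $h_S$ with $i\in S$. So we can remove $b_2,\ldots,b_r$ in turn by
the scalar Cauchy-Schwarz inequality.
\end{proof}

\begin{corollary}\label{C:CS}
Let all the functions below be 1-bounded.
\begin{enumerate}[(i)]
\item Let $x\colon(\Omega,\lambda)\to(X,\mu)$ be measure-preserving, and
let $b_i(\omega,\bh)$ miss $i$. As the $F_S$ run through F{\o}lner
sequences in the groups $A_S$,
\[
\limsup\Bigl|\E_\bh\int f(\pi(\bh)x(\omega))\prod_ib_i(\omega,\bh)\,
d\lambda\Bigr|\le\nnorm{f}_\bA.
\]
\item If $\nu$ is a $Q_0(\bA)$-invariant coupling of $2^r$ copies of $\mu$,
then $|\int\bigotimes_\eps f_\eps\,d\nu|\le\nnorm{f_{[r]}}_\bA$.
\item If $A_S\subseteq B_S$ for all $S$, then
$\nnorm{f}_\bB^{2^r}\le\nnorm{f}_\bA$.
\item If $K\subseteq A_{\{i\}}$ for all $i$, then
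$\nnorm{f}_\bA^{2^r}\le\norm{f}_{\square^r(K)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{L:CS}, Jensen's inequality and
\eqref{E:parametrizations}. For (ii), compose the integrand with $q(\bh)$,
average, and use (i). Part (iii) is the case $\nu=\mu_\bB$. For (iv), argue
as in (ii) with $\nu=\mu_\bA$, taking $F_S=\{e\}$ for $|S|\ge2$ and
F{\o}lner sets of $K$ for $|S|=1$.
\end{proof}

\subsection{Dual functions and factors}
A \emph{dual function} for $\bA$ is a function $D$ of the form
\[
D(x_{[r]})=\E_{\mu_\bA}\Bigl(\prod_{\eps\ne[r]}\phi_\eps(x_\eps)\Bigm|
x_{[r]}\Bigr)
\]
with 1-bounded \emph{entries} $\phi_\eps$. By the invariance of $\mu_\bA$,
every $c\in Q(\bA)$ satisfies
\begin{equation}\label{E:dual}
D(c_{[r]}x_{[r]})=\E_{\mu_\bA}\Bigl(\prod_{\eps\ne[r]}
\phi_\eps(c_\eps x_\eps)\Bigm|x_{[r]}\Bigr).
\end{equation}

\begin{lemma}\label{L:factor}
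The closed span of the dual functions is $L^2(\CZ_\bA)$ for a
$\sigma$-algebra $\CZ_\bA$. For bounded $f$, we have $\nnorm{f}_\bA=0$ if
and only if $\E(f|\CZ_\bA)=0$.
\end{lemma}

\begin{proof}
By reflection, we may use the vertex $\emptyset$ in place of $[r]$. Write
$Q_0=Q_0(\bA)$, $qx=(q_\eps x)_\eps$, and
$F=\prod_{\eps\ne\emptyset}\phi_\eps(x_\eps)$. The corresponding dual
function is $D(x)=\E_{q\in Q_0}F(qx)$. Averaging in the two possible
orders, we get
\[
\norm{\E(F|\CI(Q_0))}_{L^2(\mu_\bA)}^2
=\E_{q,q'\in Q_0}\int F(qq'x)\overline{F(q'x)}\,d\mu=\norm{D}_{L^2(\mu)}^2.
\]
Since $x_\emptyset$ is $Q_0$-invariant, it follows that
$D(x_\emptyset)=\E(F|\CI(Q_0))$. By the mean ergodic theorem, the
right-hand side is a function of the coordinates $x_\eps$ with
$\eps\ne\emptyset$.

Let $\CZ_\bA$ consist of the sets $E$ for which $1_E(x_\emptyset)$ agrees
$\mu_\bA$-almost everywhere with a function of these other coordinates. We
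have shown that dual functions are $\CZ_\bA$-measurable. If
$f\in L^2(\CZ_\bA)$ is orthogonal to all of them, then $f(x_\emptyset)$ is
orthogonal to all functions of the other coordinates, and so $f=0$.
Finally, by Corollary~\ref{C:CS}(ii), $\nnorm{f}_\bA=0$ if and only if $f$
is orthogonal to all dual functions.
\end{proof}

\subsection{Types}
To a tuple $\ba=(a_1,\ldots,a_r)\in\N^r$ we attach the filtration
\[
A_S=\gamma_{a(S)},\qquad a(S):=\sum_{i\in S}a_i,
\]
and we write $Q(\ba)$, $\mu_\ba$, $\nnorm{\cdot}_\ba$, $\CZ_\ba$
accordingly. The $\sigma$-algebra $\CZ_\ba$ is invariant under $H$ and under
all automorphisms of the system.

\begin{definition}[Types]
A system \emph{has type $\ba$} if $\CZ_\ba$ is its whole $\sigma$-algebra.
Equivalently, $\nnorm{f}_\ba>0$ for all bounded $f\ne0$.
\end{definition}

The value of $\nnorm{f}_\ba$ does not change when $f$ is lifted to an
extension. Hence types pass to factors, and the factor $\CZ_\ba$ has type
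$\ba$. We record three more facts.
\begin{itemize}
\item Having type $\ba$ does not depend on the order of the entries.
\item By Corollary~\ref{C:CS}(iii), it is preserved when entries are
increased.
\item Every system has type $\ba$ if some $a_i>s$, since then
$x_\emptyset=x_{\{i\}}$ almost surely.
\end{itemize}

For $\ba=(1,\ldots,1)\in\N^r$, we write $\mu^{[r]}$, $\nnorm{\cdot}_r$ and
$\CZ_{r-1}$. The marginal of $\mu^{[r+1]}$ on a facet is $\mu^{[r]}$, so
Corollary~\ref{C:CS}(ii) gives
\begin{equation}\label{E:monotone}
\nnorm{f}_r^{2^r}\le\nnorm{f}_{r+1}\quad\text{for 1-bounded }f.
\end{equation}
Thus the factors $\CZ_k$ increase with $k$. In an ergodic system, relative
weak mixing and induction on $r$ give
$\norm{f}_{\square^r(H)}=\norm{\E(f|\CD)}_{\square^r(H)}$. So
$\CZ_\infty\subseteq\CD$ by Corollary~\ref{C:CS}(iv).

By Lemma~\ref{L:coordinates}, $\mu^{[r+1]}$ is the relative square of
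$\mu^{[r]}$ over the invariant $\sigma$-algebra of the cube group of
$(\gamma_{|S|+1})_S$. So the $\CZ_k$ are the factors of \cite{CS23}. In
\cite{KKS}, the factor of order $k$ is built from
$\norm{\cdot}_{\square^{k+1}(H)}$ instead. That factor contains $\CZ_k$ by
Corollary~\ref{C:CS}(iv), so our criteria hold under either convention. We
verify Theorem~\ref{T:sharp} under both.

\section{Nilpotent degree lowering}\label{S:lowering}

Throughout this section, $(X,\mu)$ is an ergodic $H$-system, and $C$ is a
compact metrizable group with a measure-preserving action on $X$ that
commutes with $H$. We assume that $g_1,\ldots,g_\ell$ are \emph{jointly
ergodic on the factor $\CI(C)$}. Our goal is the following.

\begin{proposition}\label{P:lowering}
The factor $\CZ_\kappa$ is characteristic for $g_1,\ldots,g_\ell$.
\end{proposition}

We derive it by iterating the next result, in which $e_1,\ldots,e_r$ is the
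standard basis of $\Z^r$.

\begin{proposition}[Degree lowering step]\label{P:step}
Let $\ba\in\N^r$. If $X$ has type $\ba+e_i$ for every $i\in[r]$, then
$\CZ_{(\ba,1)}$ is characteristic for $g_1,\ldots,g_\ell$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P:lowering} assuming
Proposition~\ref{P:step}]
Put $\cost(\ba)=\sum_i2^{a_i-1}$. We may replace $X$ by a $C$-invariant
characteristic factor. This preserves the standing assumptions and all the
types that $X$ already has. We show by induction on $r$ that after finitely
many such replacements, $X$ has every type of length $r$ and cost greater
than $\kappa$.

For $r=1$, the only entry exceeds $s$, and there is nothing to do. Suppose
that the claim holds for $r$. Only finitely many tuples of length $r+1$
have all entries at most $s$, so it suffices to treat one tuple
$\bb=(\ba,b)$ of cost greater than $\kappa$. We may assume that $b$ is its
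smallest entry. Then
\[
\cost(\ba+e_i)=\cost(\ba)+2^{a_i-1}\ge\cost(\bb)>\kappa
\quad\text{for all }i\in[r].
\]
By Proposition~\ref{P:step}, we may replace $X$ by $\CZ_{(\ba,1)}$. This
factor has type $(\ba,1)$, and hence type $\bb$.

For $r=\kappa+1$, we obtain a characteristic factor of type
$(1,\ldots,1)\in\N^{\kappa+1}$. Its $L^2$ space is spanned by dual
functions, so it is contained in the factor $\CZ_\kappa$ of the original
system.
\end{proof}

For the rest of the section, we fix $\ba$ and assume that $X$ has all the
types $\ba+e_i$.

\subsection{Commuting cubes with the group}
Let $Q_0=Q_0(\ba)$, and let $Q'$ be the group $Q_0(\bA^+)$ of the filtration
$A^+_S=\gamma_{a(S)+1}$. Checking on generators, we see that $Q'$ is a
normal subgroup of $Q(\ba)$ contained in $Q_0$, and that
\begin{equation}\label{E:conjugation}
h^\emptyset p\,(h^\emptyset)\inv\in Q'p
\quad\text{for all }h\in H,\ p\in Q_0.
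\end{equation}

A function $\Phi\colon X\to\C^k$ is \emph{equivariant} if $|\Phi|\le1$ and
$\Phi(cx)=\rho(c)\Phi(x)$ for a unitary representation $\rho$ of $C$. We
call its first coordinate a \emph{coefficient}. By the Peter-Weyl theorem,
every $f\in L^\infty(\mu)$ is a limit of linear combinations of
coefficients of functions $\int_Cf(c\inv x)\rho(c)v\,dc$. If $f$ is
orthogonal to a $C$-invariant factor, then so are these functions. For
$q\in Q(\ba)$, put
\[
\Delta_q\Phi(x):=\prod_{\eps\not\ni1}\CC^{|\eps|}
\bigl\langle\Phi(q_\eps x),\Phi(q_{\eps\cup\{1\}}x)\bigr\rangle.
\]
If $\Phi$ is equivariant, then $\Delta_q\Phi$ is 1-bounded and
$C$-invariant.

The next lemma takes the place of commutativity.

\begin{lemma}\label{L:commute}
There is a family $\CE$ of 1-bounded functions, with dense span in
$L^2(\mu)$, such that for each $f\in\CE$ there are:
\begin{itemize}
\item a probability space $\Omega$ and measure-preserving maps
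$x,y\colon\Omega\to X$ whose joint law is invariant under the diagonal
action of $C$;
\item a coefficient $\phi$;
\item 1-bounded functions $b_i(\omega,p,p')$, $i\in[r]$, that depend on
$p,p'$ only through the coordinates $p_\eps,p'_\eps$ with $i\notin\eps$;
\end{itemize}
which satisfy, for all $p\in Q_0$ and $p'\in Q'p$,
\begin{equation}\label{E:commute}
f(p'_{[r]}x)=\E\Bigl(\phi(p_{[r]}y)\prod_{i=1}^rb_i(\omega,p,p')\Bigm|x\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\CE_0$ be the set of coefficients. For $i\in[r]$, let $\CE_i$ consist
of the dual functions for $\ba+e_i$ whose entry at $[r]\setminus\{i\}$ lies
in $\CE_{i-1}$. A dual function is linear and $L^2$-continuous in each
entry, and $X$ has type $\ba+e_i$. So by induction, each $\CE_i$ has dense
span. We take $\CE=\CE_r$.

Write $u=p'p\inv\in Q'$, and interpolate between $p^{(0)}=p$ and
$p^{(r)}=p'$ by
\[
p^{(i)}_\eps:=u_{\eps\cap[i]}\,p_\eps.
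\]
The map $u\mapsto(u_{\eps\cap[i]})_\eps$ is an endomorphism of $Q'$, since
it fixes or kills each generator. So $p^{(i)}\in Q'p$. Note that
$p^{(i)}_\eps$ depends only on the coordinates of $p,p'$ at subsets of
$\eps$.

We prove by induction on $i$ that every $f\in\CE_i$ satisfies
\eqref{E:commute} with $p^{(i)}_{[r]}$ in place of $p'_{[r]}$ on the left.
For $i=0$, take $y=x$ and $\phi=f$. For $i\ge1$, define
\[
c_\eps:=\begin{cases}p^{(i)}_\eps,& i\in\eps,\\
p^{(i-1)}_{\eps\cup\{i\}},& i\notin\eps.\end{cases}
\]
Then $c=q\hat p$, where $q=p^{(i)}(p^{(i-1)})\inv$ and
$\hat p_\eps=p^{(i-1)}_{\eps\cup\{i\}}$. The element $q\in Q'$ is trivial at
the vertices not containing $i$, so it is a product of elements $h^S$ with
$i\in S$ and $h\in\gamma_{a(S)+1}$. The element $\hat p$ is a product of
elements $h^{S\setminus\{i\}}$ with $h\in\gamma_{a(S)}$. Hence
$c\in Q(\ba+e_i)$, and we may apply \eqref{E:dual} to $f$ and $c$.

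The left-hand side of \eqref{E:dual} is $f(p^{(i)}_{[r]}x_{[r]})$. On the
right, the vertex $[r]\setminus\{i\}$ contributes
$f'(p^{(i-1)}_{[r]}x_{[r]\setminus\{i\}})$ with $f'\in\CE_{i-1}$. Every other
vertex omits some $l\ne i$, and its contribution can be absorbed into
$b_l$. Now attach the space $\Omega$ of $f'$ to the cube, relatively
independently over $x_{[r]\setminus\{i\}}$, and use the inductive
hypothesis. The new joint law of $(x,y)$ is a composition of two
$C$-invariant couplings, so it is $C$-invariant.
\end{proof}

\begin{lemma}\label{L:derivatives}
If $|\Phi|\le1$ and $\E(\Phi|\CZ_{(\ba,1)})=0$, then
$\E_{q\in Q_0}\bigl|\int\Delta_q\Phi\,d\mu\bigr|^2=0$.
\end{lemma}

\begin{proof}
Expanding the inner products, we get a finite sum of terms
\[
J=\E_{q\in Q_0}\int\prod_\eps f_\eps(q_\eps x)\,d\mu\cdot
\int\prod_\eps f'_\eps(q_\eps x)\,d\mu
\]
with 1-bounded functions and $\nnorm{f_{[r]}}_{(\ba,1)}=0$. We show that any
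such $J$ vanishes. By density, we may assume that $f'_{[r]}\in\CE$.

Let $\bh$ be the variables of the filtration of $(\ba,1)$, ordered so that
$h:=h_{\{r+1\}}$ comes last. Put
\[
p=\prod_{\emptyset\ne S\subseteq[r]}h_S^S,\qquad
p'=\prod_{S\ne\emptyset,\{r+1\}}h_S^{S\setminus\{r+1\}}.
\]
Then $p\in Q_0$, $p'\in Q'p$ and $\pi(\bh)=p'_{[r]}h$. Averaging first over
$h$, and using ergodicity and Lemma~\ref{L:coordinates}, we see that
\[
J=\E_\bh\int\prod_\eps f_\eps(p'_\eps hx)\prod_\eps f'_\eps(p'_\eps x)\,d\mu.
\]
Each factor with $\eps\ne[r]$ misses an element of $[r]$. Expand
$f'_{[r]}(p'_{[r]}x)$ by \eqref{E:commute}. The function $b_i$ misses $i$,
and $\phi(p_{[r]}y)$ misses $r+1$. The only remaining factor is
$f_{[r]}(\pi(\bh)x)$. By Corollary~\ref{C:CS}(i),
$|J|\le\nnorm{f_{[r]}}_{(\ba,1)}=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:step}}
By symmetry, suppose that $\E(f_1|\CZ_{(\ba,1)})=0$. The squared norm of
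\eqref{E:average} has the form
\[
I_N=\E_{n,n'\in[N]^d}J_{n,n'},\qquad
J_{n,n'}=\int\prod_{j=1}^{2\ell}f_j(u_jx)\,d\mu,
\]
where $u_j=g_j(n)$ and $u_{\ell+j}=g_j(n')$ for $j\in[\ell]$. We show that
$I_N\to0$ for arbitrary bounded $f_2,\ldots,f_{2\ell}$. Approximating one
function at a time, we may assume that $f_j\in\CE$ for $j\ge2$, and that
$f_1$ is the coefficient of an equivariant $\Phi_1$ with
$\E(\Phi_1|\CZ_{(\ba,1)})=0$.

Fix $n,n'$, and let $p=q(\bh)\in Q_0$. Compose the integrand of $J_{n,n'}$
with $u_1\inv p_{[r]}u_1$. The first factor becomes $f_1(p_{[r]}u_1x)$. The
$j$-th becomes $f_j(p'_{[r]}u_jx)$, where $p'$ is the conjugate of $p$ by
$(u_ju_1\inv)^\emptyset$. By \eqref{E:conjugation}, $p'\in Q'p$.

So we can expand the factors with $j\ge2$ by \eqref{E:commute}, taking the
auxiliary variables for different $j$ to be conditionally independent given
$x$. With $y_1=u_1x$ and $\phi_1=f_1$, we get, for every $\bh$,
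\[
J_{n,n'}=\int\prod_{j=1}^{2\ell}\phi_j(\pi(\bh)y_j)
\prod_{i=1}^rb_i(\omega,\bh)\,d\lambda(\omega).
\]
Here $b_i$ is 1-bounded and misses $i$, and $\lambda$ does not depend on
$\bh$. Each $\phi_j$ is the coefficient of an equivariant $\Phi_j$ that
depends only on $f_j$.

For $j\ge2$, let $P_j\psi(x)=\E(\psi(y)|x)$ be the Markov operator given by
the maps $x,y$ attached to $f_j$ in Lemma~\ref{L:commute}. It preserves
$C$-invariance. Let $P_1$ be the identity. Now average over $\bh$ in a
product of finite sets, and apply Lemma~\ref{L:CS} to
$G(\bh)=\bigotimes_j\Phi_j(\pi(\bh)y_j)$. Together with Jensen's inequality,
this gives
\[
|I_N|^{2^r}\le\E_{\tilde\bh}\ \E_{n,n'\in[N]^d}
\int\prod_{j=1}^{2\ell}(P_j\Delta_{\tilde q}\Phi_j)(u_jx)\,d\mu.
\]
The functions $P_j\Delta_{\tilde q}\Phi_j$ are 1-bounded, $C$-invariant, and
independent of $n,n'$. Joint ergodicity on $\CI(C)$ therefore yields
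\[
\limsup_{N\to\infty}|I_N|^{2^r}
\le\E_{\tilde\bh}\Bigl|\int\Delta_{\tilde q}\Phi_1\,d\mu\Bigr|.
\]
Let the finite sets run through F{\o}lner sequences. The right-hand side
tends to $0$ by the Cauchy-Schwarz inequality, \eqref{E:parametrizations}
and Lemma~\ref{L:derivatives}. \qed

\section{Seminorms of a group and of its ergodic subgroups}
\label{S:comparison}

This section is devoted to the following estimate. Its uniformity in $K$ is
essential in Section~\ref{S:PET}.

\begin{proposition}\label{P:comparison}
For all $m,s\in\N$ there is $r\in\N$ such that the following holds. Let
$K\le H^\circ\le H$, with $[H:H^\circ]\le M$ and $\CI(K)=\CI(H^\circ)$. If $f$
is 1-bounded and $\norm{f}_{\square^m(K)}\ge\delta>0$, then
$\nnorm{f}_r\ge\eta$, where $\eta>0$ depends only on $\delta,m,s,M$.
\end{proposition}

In particular, the Host-Kra factors of an ergodic element of $H$ lie in
Host-Kra factors of $H$ of bounded order. For $s=2$ and ergodic generators,
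this was proved in \cite[Section 8]{KKS} by a different method.

\subsection{Splitting dual functions}
Call a map $K^t\to L^2(\mu)$ \emph{$j$-split} if it is a pointwise limit of
convex combinations of products of 1-bounded functions
$b(k_1,\ldots,k_t,x)$, each of which depends on at most $j$ of the $k_i$.
The $j$-split maps are closed under products, convex combinations and
pointwise limits. The proof below iterates the device of replacing a
function by a dual function, called stashing in \cite{Ma21}.

\begin{lemma}\label{L:split}
For all $m,t\in\N$ there is $B$ such that for every $K\le H$ and 1-bounded
$f$, there is a 1-bounded $D$ with
$|\int fD\,d\mu|\ge\norm{f}_{\square^m(K)}^B$ for which
$(k_1,\ldots,k_t)\mapsto D\circ(k_1\cdots k_t)$ is $(m-1)$-split.
\end{lemma}

\begin{proof}
For $u\in K^m$ and $\eps\subseteq[m]$, let $u_\eps=\prod_{i\in\eps}u_i$, in
increasing order. Let $\CF_0$ be the set of 1-bounded functions, and let
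$\CF_{j+1}$ consist of the functions
\[
D=\E_{u\in K^m}\prod_{\eps\ne\emptyset}\phi_\eps\circ u_\eps
\quad\text{with }\phi_\eps\in\CF_j.
\]
Given $a_1,\ldots,a_m\in K$, substitute
$u_i=(a_1\cdots a_{i-1})v_ia_i\inv(a_1\cdots a_{i-1})\inv$. This gives
\begin{equation}\label{E:replace}
D\circ(a_1\cdots a_m)=\E_{v\in K^m}\prod_{\eps\ne\emptyset}
\phi_\eps\circ w_\eps,
\end{equation}
where $w_\eps$ is the word $a_1\cdots a_m$ with $a_i$ replaced by $v_i$ for
$i\in\eps$.

We claim that if $D\in\CF_j$, $t\le j+m-1$ and $c_0,\ldots,c_t\in K$, then
$D\circ(c_0k_1c_1\cdots k_tc_t)$ is $(m-1)$-split. This is trivial for
$t<m$. Otherwise, cut the word into $m$ blocks $a_1,\ldots,a_m$ that each
contain a variable, and apply \eqref{E:replace}. Each $w_\eps$ contains at
most $t-1$ of the $k_i$, so the claim follows by induction on $j$.

It remains to show that for each $j$ there is $B_j$ such that every
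1-bounded $f$ satisfies $|\int fD\,d\mu|\ge\norm{f}_{\square^m(K)}^{B_j}$ for
some $D\in\CF_j$. For $j=0$, take $D=\bar f$ and $B_0=2^{m+1}$. For the
inductive step, consider the form
\[
\Lambda=\E_{u\in K^m}\int\prod_\eps\phi_\eps\circ u_\eps\,d\mu
=\E_{a,v\in K^m}\int\prod_\eps\phi_\eps\circ w_\eps\,d\mu.
\]
For 1-bounded entries, Lemma~\ref{L:CS} gives
$|\Lambda|\le\norm{\phi_\eps}_{\square^m(K)}$ for every $\eps$.

Start with $\phi_\eps=\CC^{|\eps|}f$, so that
$\Lambda=\norm{f}_{\square^m(K)}^{2^m}$. Fix $\eps\ne\emptyset$. As a
functional of $\phi_\eps$, we have $\Lambda=\int\phi_\eps G\,d\mu$ for some
1-bounded $G$. Testing this functional on $\bar G$ shows that
$\norm{G}_{\square^m(K)}\ge\norm{G}_2^2\ge|\Lambda|^2$. By the inductive
hypothesis for $G$, we can replace $\phi_\eps$ by an element of $\CF_j$ so
that the form has modulus at least $|\Lambda|^{2B_j}$. Doing this for each
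$\eps\ne\emptyset$ in turn completes the step.
\end{proof}

\begin{corollary}\label{C:split}
Let $r=sm+1$, and let $\bA$ be an $r$-fold filtration such that $A_S$ is
trivial for $|S|>s$ and $[A_S:A_S\cap K]\le M$ for $S\ne\emptyset$. Then
every 1-bounded $f$ satisfies
$\nnorm{f}_\bA\ge M^{-2^r}\norm{f}_{\square^m(K)}^B$, where $B=B(m,s)$.
\end{corollary}

\begin{proof}
Take $D$ from Lemma~\ref{L:split}, with one variable $h_S$ for each $S$ with
$1\le|S|\le s$. Along F{\o}lner sequences, the quantity
\[
\E_\bh\int f(\pi(\bh)x)\,D(\pi(\bh)x)\prod_S1_K(h_S)\,d\mu
\]
has a limit of modulus at least $M^{-2^r}|\int fD\,d\mu|$. A function of at
most $m$ of these variables misses some $i$, because $sm<r$. So for any
finite sets $F_S$, the quantity is a limit of convex combinations of
averages to which Lemma~\ref{L:CS} applies. The resulting upper bound is
the same for all of them, and it tends to $\nnorm{f}_\bA$.
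\end{proof}

\subsection{Proof of Proposition~\ref{P:comparison}}
Let $K_j=K\gamma_j(H^\circ)$, so that $K_{s+1}=K$ and $K_1=H^\circ$. All these
groups have the same invariant $\sigma$-algebra, and
$[K_j,K_j]\subseteq K_{j+1}$. Fix $j$ and $m$, and let $r=sm+1$. Consider the
$r$-fold filtrations with
\[
A_\emptyset=K_j,\qquad A_{\{i\}}\in\{K_{j+1},K_j\},\qquad
A_S=K_{j+1}\cap\gamma_{|S|}\ \text{ for }|S|\ge2.
\]
The measure $\mu_\bA$ does not depend on the choice of $A_{\{i\}}$. Indeed,
compute it from \eqref{E:parametrizations} with $h_{\{i\}}$ placed last, and
average over this variable first. The integrand has the form
$F_0(x)F_1(h_{\{i\}}x)$, so the result depends on $A_{\{i\}}$ only through
$\CI(A_{\{i\}})$.

Apply Corollary~\ref{C:split} with all $A_{\{i\}}=K_{j+1}$, and
Corollary~\ref{C:CS}(iv) with all $A_{\{i\}}=K_j$. We get
\[
\norm{f}_{\square^{sm+1}(K_j)}\ge\norm{f}_{\square^m(K_{j+1})}^{2^rB}.
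\]
After $s$ such steps, we have a lower bound for
$\norm{f}_{\square^{m'}(H^\circ)}$ with $m'=m'(m,s)$. To finish, apply
Corollary~\ref{C:split} to $H^\circ$ and the filtration $(\gamma_{|S|})_S$.
\qed

\begin{lemma}\label{L:Krat}
If $K\le H$ is ergodic, then $\Krat(K)=\Krat(H)$.
\end{lemma}

\begin{proof}
Using the chain of groups $K\gamma_j$, we may assume that $K$ is normal.
Every finite-index subgroup of $K$ contains a characteristic one, say $K'$.
The $\sigma$-algebra $\CI(K')$ is $H$-invariant, and it is finite because
$K$ is ergodic. So it is fixed by a finite-index subgroup of $H$. The other
inclusion is clear.
\end{proof}

\section{Nilpotent PET in arbitrary step}\label{S:PET}

We now prove Theorem~\ref{T:characteristic}. We use standard facts about a
finitely generated torsion-free nilpotent group $\Gamma$ \cite{Ha69}. The
\emph{isolator} of a subgroup $K$ is the set of elements with a positive
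power in $K$. It is a subgroup containing $K$ with finite index, and $K$ is
\emph{isolated} if it equals its isolator. Isolated subgroups correspond to
the subalgebras of the rational Lie algebra of $\Gamma$, and their
normalizers are isolated.

\subsection{Complexity reduction}

\begin{lemma}\label{L:game}
Let $\CS$ be a finite subset of a nilpotent group $\Gamma$. In one move, we
choose $k\in\CS$, an opponent chooses $t\in\Z$, and $\CS$ is replaced by
$(\CS\setminus\{k\})\cup k^{-t}(\CS\setminus\{k\})k^t$. Then we can reach the
empty set in a number of moves bounded in terms of $|\CS|$ and $\Gamma$.
\end{lemma}

\begin{proof}
We prove this for sets contained in one coset of $\gamma_j(\Gamma)$, by
downward induction on $j$. If $\gamma_j(\Gamma)$ is trivial, one move
suffices. In general, the elements of $\CS$ commute modulo
$\gamma_{j+1}(\Gamma)$. So conjugation by $k^t$ keeps each of them in its
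coset of $\gamma_{j+1}(\Gamma)$. We empty these cosets one at a time by the
inductive hypothesis. An emptied coset stays empty, and each move at most
doubles $|\CS|$.
\end{proof}

Let $\Gamma$ be a finitely generated torsion-free nilpotent group with a
measure-preserving action on a probability space. Let $K_0\ne\Gamma$ be an
isolated subgroup, and let $\Sigma$ be a subgroup such that the normalizer
of $K_0$ is $K_0\Sigma$. For 1-bounded $F$, define
\[
\nu_0(F):=\Bigl|\int F\Bigr|,\qquad
\nu_{j+1}(F):=\sup_{w\in\Sigma\setminus K_0}\limsup_{M\to\infty}
\E_{t\in[M]}\nu_j(F\cdot\bar F\circ w^t).
\]
The mean ergodic theorem and induction give $\nu_j^2\le\nu_{j+1}$.

\begin{proposition}\label{P:PET}
For each $b$ there is $j=j(b,\Gamma)$ with the following property. Let
$F_0,\ldots,F_b$ be 1-bounded. Suppose that $F_0$ is invariant under a
finite-index subgroup of $K_0$, and that each $F_a$ with $a\ge1$ is
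invariant under some $k_a\in\Gamma\setminus K_0$. Then $I=\int F_0\cdots F_b$
satisfies $|I|^{4^j}\le\nu_j(F_0)$.
\end{proposition}

\begin{proof}
Let $N_0=K_0$, and let $N_{i+1}$ be the normalizer of $N_i$. These groups
are isolated, and $N_i=\Gamma$ once $i$ is at least the step of $\Gamma$.
The \emph{level} of $k$ is the least $i$ with $k\in N_i$. By multiplying
functions together, we keep the $k_a$ distinct.

Choose $k$ among the $k_a$ of the highest level $i$. Let $G$ be the product
of all the functions except the one attached to $k$. For every $W\in\N$,
\begin{equation}\label{E:vdC}
|I|^2\le\norm{\E(G|\CI(k^W))}_2^2=\lim_{M\to\infty}\E_{t\in[M]}I_t,
\qquad I_t:=\int G\cdot\bar G\circ k^{Wt}.
\end{equation}
We check that for suitable $W$ and all but finitely many $t$, the integral
$I_t$ has the same form as $I$.

For $a\ge1$, the function $\bar F_a\circ k^{Wt}$ is invariant under
$k^{-Wt}k_ak^{Wt}$. Since $k$ normalizes $N_{i-1}$, this element has level
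$i$ if $k_a$ does, and level less than $i$ otherwise. Its membership in $K_0$
is a polynomial condition on $t$ that fails at $t=0$. So it lies outside
$K_0$ for all but finitely many $t$. It remains to deal with
$\bar F_0\circ k^{Wt}$.

\emph{Case $i\ge2$.} Take $W=1$. Since $N_1$ is isolated, $k^t$ does not
normalize $K_0$ for $t\ne0$. So $k^{-t}K_0k^t$ and $K_0$ are distinct isolated
subgroups of the same Hirsch length, and both lie in $N_{i-1}$. Hence
$\bar F_0\circ k^t$ is invariant under an element of $N_{i-1}\setminus K_0$.
We add it to the list of the $F_a$, and leave $F_0$ unchanged.

\emph{Case $i=1$.} Then $k\in K_0w$ for some $w\in\Sigma\setminus K_0$. Let
$K_0'$ be a characteristic finite-index subgroup of $K_0$ that fixes $F_0$.
The group $\langle K_0,w\rangle/K_0'$ is finite-by-cyclic, so
$k^W\in K_0'w^W$ for some $W\in\N$. Thus $F_0\circ k^{Wt}=F_0\circ w^{Wt}$, and
$w^W\in\Sigma\setminus K_0$. We replace $F_0$ by
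$F_0\cdot\bar F_0\circ w^{Wt}$, which is again $K_0'$-invariant.

In both cases, the elements of level $i$ change by a move of
Lemma~\ref{L:game}, and the number of functions at most doubles. Emptying
the levels from the top down, we remove all the $k_a$ within
$j=j(b,\Gamma)$ steps.

Finally, we prove by induction on $j$ that $|I|^{4^j}\le\nu_j(F_0)$ whenever
the procedure ends within $j$ steps. If no $k_a$ is left, then
$|I|=\nu_0(F_0)$, and the bound holds. Otherwise, \eqref{E:vdC} gives
$|I|^{4^j}\le(\limsup_M\E_{t\in[M]}|I_t|^{4^{j-1}})^2$. This is at most
$\nu_{j-1}(F_0)^2$ in the first case and $\nu_j(F_0)^2$ in the second. Both
are at most $\nu_j(F_0)$.
\end{proof}

\subsection{Enlarging the invariance group}
Assume now that $H$ is torsion-free and that $\Krat(H)$ is finite. Let
$p_1,\ldots,p_\ell$ be polynomial sequences such that the values of each
$p_j$ generate an ergodic subgroup. For 1-bounded $\psi_j$, put
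\begin{equation}\label{E:D}
D:=\E_{n\in\Z^d}\prod_{j=1}^\ell\psi_j\circ p_j(n).
\end{equation}
Fix a 1-bounded function $\phi$ measurable with respect to the factor
generated by $D$. Let $\CA_L$ be the set of products of at most $L$
functions of the form $\phi\circ h$ or $\bar\phi\circ h$ with $h\in H$. We
write $f^{[m]}=\bigotimes_\eps\CC^{|\eps|}f$, and let $H$ act diagonally on
$(X^{2^m},\mu^{[m]})$.

\begin{proposition}\label{P:enlarge}
For all $L,m\in\N$ and $\delta>0$, there are $r\in\N$ and $\eta>0$ such that
for every $f\in\CA_L$ and every subgroup $K_1\le H$,
\[
\norm{\E(f^{[m]}|\CI(K_1))}_{L^2(\mu^{[m]})}\ge\delta
\quad\Longrightarrow\quad\nnorm{f}_r\ge\eta.
\]
\end{proposition}

\begin{proof}
We use downward induction on the Hirsch length of $K_1$, for all
$L,m,\delta$ at once. By \eqref{E:monotone}, finitely many pairs $(r,\eta)$
can be replaced by a single one. Let $K$ be the isolator of $K_1$. No
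constant below depends on $f$ or $K_1$.

Suppose first that $K$ is ergodic; this covers the base case $K=H$. Let
$H^\circ$ be the kernel of the action of $H$ on $\Krat(H)$. Replacing $K_1$
by $K_1\cap H^\circ$, we have $\CI(K_1)=\CI(H^\circ)$ by Lemma~\ref{L:Krat}.
By Corollary~\ref{C:CS}(iv) and Jensen's inequality,
\[
\delta^2\le\E_{k,k'\in K_1}\nnorm{f\circ k\cdot\bar f\circ k'}_m^{2^m}
\le\norm{f}_{\square^{m+1}(K_1)}^2,
\]
and Proposition~\ref{P:comparison} applies.

From now on, $K$ is not ergodic. For every $i\in\N$, put
$U_i=\E(f^{[i]}|\CI(K_1))$.

\smallskip
\emph{Step 1: $U_m$ correlates with a polynomial average.} We have
$\int\bar U_mf^{[m]}\,d\mu^{[m]}\ge\delta^2$. Approximate $\phi$ by a
1-bounded polynomial in finitely many translates of $D$ and $\bar D$, and
expand. Then $\bar U_m$ has correlation at least $\delta_1>0$ with a product
of at most $B$ functions of the form $D(hx_\eps)$ or $\bar D(hx_\eps)$. Here
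$\delta_1$ and $B$ depend only on $L,m,\delta,\phi$. Expand the $l$-th of
these functions by \eqref{E:D}, in its own variable $n_l\in\Z^d$. We obtain
\begin{equation}\label{E:correlation}
\Bigl|\E_{n\in\Z^{dB}}\int\bar U_m(x)\prod_aF_a(x,n)\,d\mu^{[m]}(x)\Bigr|
\ge\delta_1.
\end{equation}
There are at most $B\ell$ functions $F_a$. Each has the form
$\Psi(p_j(n_l)hx)$ with $h\in H$ and $\Psi$ a 1-bounded function on
$X^{2^m}$.

\smallskip
\emph{Step 2: applying PET.} As in \cite{Le05}, we pass to a semidirect
product. Let a map $p\colon\Z^{dB}\to H$ act by $(x,n)\mapsto(p(n)x,n)$, and
let $\sigma^v(x,n)=(x,n+v)$. Let $\Gamma\le H^{\Z^{dB}}\rtimes\Z^{dB}$ be
generated by the constant maps, the shifts $\sigma^v$, and the maps
$n\mapsto p_j(n_l)$. It is finitely generated and torsion-free.

It is also nilpotent. Indeed, by \cite{Le02}, the maps in $\Gamma$ with values
in $\gamma_a$ are, modulo $\gamma_{a+1}$, ordinary polynomials of bounded
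degree, and the shifts act unipotently on these. The product of $\mu^{[m]}$
with an invariant mean on $\Z^{dB}$ is a $\Gamma$-invariant state on the
algebra of bounded measurable functions of $(x,n)$. Passing to the spectrum
of this algebra, we get a measure-preserving action of $\Gamma$, in which
\eqref{E:correlation} is an integral.

Let $K_0$ consist of the elements $p\sigma^v\in\Gamma$ for which $p$ takes
values in $K$. We verify the hypotheses of Proposition~\ref{P:PET}.
\begin{itemize}
\item The isolator of $K_0$ contains the shifts, and all the maps in it take
values in $K$. So $K_0$ is isolated.
\item The elements with $K_1$-valued $p$ fix $U_m$. They form a subgroup
whose isolator is $K_0$, and which therefore has finite index in $K_0$.
\item For a map $p$, the element $p\inv\sigma^vp$ sends $(x,n)$ to
$(p(n+v)\inv p(n)x,n+v)$. So it fixes every function $\Psi(p(n)x)$. If it lies
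in $K_0$ for all $v$, then $p(v)\inv p(0)\in K$ for all $v$.
\item For $p(n)=p_j(n_l)h$, this last condition would put an ergodic group
inside $K$. So each $F_a$ is invariant under an element outside $K_0$.
\item If $p$ normalizes $K_0$, then the condition holds, and so
$p\in p(0)K_0$. Hence the normalizer of $K_0$ is $K_0\Sigma$, where $\Sigma$ is
the group of constants in the normalizer $N_H(K)$.
\end{itemize}
We conclude that $\nu_j(U_m)\ge\delta_1^{4^j}$ for a fixed $j$. Here $\nu_j$ is
computed on $(X^{2^m},\mu^{[m]})$, with suprema over $w\in N_H(K)\setminus K$.

\smallskip
\emph{Step 3: removing the directions.} Let $\bc$ be a list of $b$ pairs
$(c_l,\tau_l)\in N_H(K)\times\{0,1\}$. Put
$U_i^\bc=\prod_l\CC^{\tau_l}U_i\circ c_l$. By the mean ergodic theorem,
\begin{equation}\label{E:convex}
U_i^\bc=\E_{k\in K_1^b}f_k^{[i]},\quad\text{where }
f_k:=\prod_l\CC^{\tau_l}f\circ(k_lc_l)\in\CA_{bL}.
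\end{equation}
In particular, $\int U_i^\bc=\E_k\nnorm{f_k}_i^{2^i}\ge0$. Also,
$U_i^\bc\cdot\overline{U_i^\bc}\circ w^t=U_i^{\bc'}$ for a list $\bc'$ of length
$2b$ that does not depend on $i$.

We claim that for all $j,b,i$ and $\theta\in(0,1)$, there are $i'$ and
$\theta'>0$ such that for all lists $\bc$ of length $b$,
\begin{equation}\label{E:remove}
\nu_{j+1}(U_i^\bc)>\theta\quad\Longrightarrow\quad\nu_j(U_{i'}^\bc)>\theta'.
\end{equation}

Let $j=0$. The integrals in the definition of $\nu_1(U_i^\bc)$ are
nonnegative, so $\norm{\E(U_i^\bc|\CI(w))}_2^2>\theta$ for some
$w\in N_H(K)\setminus K$. The function $U_i^\bc$ is invariant under a
characteristic finite-index subgroup $K_2$ of $K$. Since $w$ normalizes
$K_2$, the conditional expectation equals $\E(U_i^\bc|\CI(K^+))$ for
$K^+=\langle K_2,w\rangle$. By \eqref{E:convex}, we have
$\norm{\E(f_k^{[i]}|\CI(K^+))}_2\ge\theta/2$ for a set of $k$ of lower density
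at least $\theta/2$. As $K$ is isolated, $K^+$ has larger Hirsch length than
$K_1$. The inductive hypothesis gives $i',\eta'$ such that
$\nnorm{f_k}_{i'}\ge\eta'$ for these $k$. Hence
$\nu_0(U_{i'}^\bc)\ge(\theta/2)(\eta')^{2^{i'}}$.

If $j\ge1$, there are $w$ and a set of $t$ of upper density at least
$\theta/2$ with $\nu_j(U_i^{\bc'})>\theta/2$. Apply the claim for
$j-1,2b,i,\theta/2$ to these $t$, and average. This proves \eqref{E:remove}.

Starting from Step 2 and applying \eqref{E:remove} repeatedly, we obtain a
lower bound for $\nu_0(U_r)=\nnorm{f}_r^{2^r}$ with a fixed $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:characteristic}}
Replace $H$ by a free $s$-step nilpotent group mapping onto it, and lift the
sequences. This changes neither the hypotheses nor the factors, so we may
assume that $H$ is torsion-free.

We first show that a function $D$ as in \eqref{E:D} is
$\CZ_\infty$-measurable. Let $Y$ be the factor generated by $D$, and put
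$\phi=\frac12(D-\E(D|\CZ_\infty(Y)))$. Then $\nnorm{\phi}_r=0$ for all $r$.
Since $\mu^{[1]}=\mu\times\mu$, Proposition~\ref{P:enlarge} with $L=m=1$ and
$K_1=\{e\}$ gives $\phi=0$.

Now let $f_1,\ldots,f_\ell$ be 1-bounded, and let $\bar f_0$ be the limit of
\eqref{E:average}. For each $i\in[\ell]$,
\[
\norm{f_0}_2^2=\int f_iD_i\,d\mu,\qquad
D_i:=\E_{n\in\Z^d}\prod_{0\le j\le\ell,\ j\ne i}f_j\circ(g_j(n)g_i(n)\inv).
\]
The difference groups are ergodic, so $D_i$ has the form \eqref{E:D}. Hence
$f_0=0$ whenever $\E(f_i|\CZ_\infty)=0$. \qed

\section{Counterexamples below order $2^{s-1}$}\label{S:sharp}

In this section, we prove Theorem~\ref{T:sharp}. Let $s\ge2$ and
$m=\kappa+3$.

\subsection{A module with a single relation}
Let $\mathfrak h$ be the free $s$-step nilpotent Lie algebra over $\Q$ on
$\xi_1,\ldots,\xi_m$, and let $U$ be its enveloping algebra. Both are graded
by $\Z^m$. A homogeneous element of $\mathfrak h$ of length $a$ has
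\emph{cost} $2^{a-1}$. Let $U_c$ be the two-sided ideal spanned by the
products of such elements with total cost at least $c$.

We have $2^{a+b-1}\ge2^{a-1}+2^{b-1}$. So by the Poincar\'e-Birkhoff-Witt
theorem, for \emph{any} ordered homogeneous basis of $\mathfrak h$, the
ordered monomials of cost at least $c$ form a basis of $U_c$. Placing $\xi_j$
first or last, we see that
\begin{equation}\label{E:PBW}
\xi_ju\in U_{c+1}\iff u\in U_c\iff u\xi_j\in U_{c+1}.
\end{equation}

Let $V$ be the $U$-module with generators $v_1,\ldots,v_m,w$ and relations
\[
U_{\kappa+1}v_j=0,\qquad \xi_jv_j=w\qquad(j\in[m]).
\]
It is the amalgam of $m$ copies of $U/U_{\kappa+1}$ along the maps
$U/U_\kappa\to U/U_{\kappa+1}$, $u\mapsto u\xi_j$, which are injective by
\eqref{E:PBW}. So $V$ is finite-dimensional, and
\[
Uv_j\cong U/U_{\kappa+1},\qquad Uv_j\cap\sum_{i\ne j}Uv_i=Uw.
\]
Put $V_0=\sum_jU_\kappa v_j$. This subspace is killed by $\mathfrak h$.

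\begin{lemma}\label{L:module}
The kernel of each $\xi_j$ on $V$ is $V_0$, and
$\bigcap_{j=1}^m\xi_jV=\Q w$.
\end{lemma}

\begin{proof}
Let $v=\sum_iu_iv_i$ and $\xi_jv=0$. For $i\ne j$, we have
$\xi_ju_i\in U_{\kappa+1}+U\xi_i$. Ordering the basis with $\xi_j$ first and
$\xi_i$ last, we deduce that $u_i\in U_\kappa+U\xi_i$. So modulo $V_0$, we may
write $v=uv_j$. Then $u\in U_\kappa$ by \eqref{E:PBW}, which proves the first
claim.

For the second, grade $V$ by $\deg w=0$ and $\deg v_j=-e_j$. The intersection
is graded and contains $w$. Let $y\ne0$ be an element of it of degree
$\alpha$. Length is at most cost, so $\alpha$ has at most $\kappa+1$ nonzero
coordinates. Choose $i\ne j$ with $\alpha_i=\alpha_j=0$.

We can write $y=\xi_jv$ with $v$ of degree $\alpha-e_j$. The $j$-th
coordinate of this degree is negative, so $v=uv_j$ for some $u\in U$ of
degree $\alpha$. In the same way, $y\in Uv_i$. So $y\in Uw$, that is,
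\begin{equation}\label{E:membership}
\xi_ju\in U\xi_j+U_{\kappa+1}.
\end{equation}
If $\alpha=0$, then $y\in\Q w$. We assume that $\alpha\ne0$ and contradict
\eqref{E:membership}.

Let $\mathfrak h'$ be generated by the $\xi_l$ with $l\ne j$, so that
$u\in U(\mathfrak h')$. Fix an ordered homogeneous basis of $\mathfrak h'$.
For an ordered monomial $M=Y_1\cdots Y_t$, write
$[\xi_j,M]=[\cdots[\xi_j,Y_1],\ldots,Y_t]$, and for $I\subseteq[t]$ let $M_I$ be
the corresponding submonomial. Moving $\xi_j$ to the right gives
\begin{equation}\label{E:expansion}
\xi_jM=\sum_{I\subseteq[t]}M_{[t]\setminus I}\cdot[\xi_j,M_I].
\end{equation}

The elements $[\xi_j,M]$ with $M$ of length at most $s-1$ are linearly
independent, and the others vanish. Indeed, $U$ agrees with the free
associative algebra in lengths at most $s$, and there the words of
$[\xi_j,M]$ that begin with $\xi_j$ add up to $\xi_jM$. So we can include these
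elements in a homogeneous basis of $\mathfrak h$, after the basis of
$\mathfrak h'$ and with $\xi_j$ last. Each nonzero term of \eqref{E:expansion}
is then an ordered monomial that determines $M$. Hence no cancellation
occurs when we expand $\xi_ju$.

Since $y\ne0$, some monomial $M$ of $u$ has cost $c<\kappa$. It is nonempty
because $\alpha\ne0$. Let $Y$ be its shortest factor, of length $a$. Then
$2^{a-1}$ divides $c$, and $a\le s-1$. So $2^{a-1}$ divides $\kappa$ as well,
and $c+2^{a-1}\le\kappa$. The term of \eqref{E:expansion} with $M_I=Y$ is thus
nonzero, has cost at most $\kappa$, and does not end in $\xi_j$. This
contradicts \eqref{E:membership}.
\end{proof}

Let $V'\supseteq V_0$ be the submodule of those $v$ that are mapped into $V_0$
by every product of $\kappa-1$ generators. Since $\xi_j^\kappa v_j\ne0$, we have
$v_j\notin V'$.

\subsection{The system}
The unipotent operators $\exp\xi_j$ generate a nilpotent group of step at
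most $s$, which preserves a lattice $\Lambda\subset V$. Choose a $\Q$-linear map
$\beta\colon V_0\to\R$ with $\beta(v)\notin\Q$ for $v\ne0$. Put
\[
X=\{x\in\operatorname{Hom}(\Lambda,\T)\colon
x(v)=\beta(v)\bmod1\text{ for }v\in\Lambda\cap V_0\},\qquad
T_jx=x\circ\exp\xi_j.
\]
This is a coset of a torus. We give it the Haar measure, and we let
$H=\langle T_1,\ldots,T_m\rangle$. The function $\chi_v(x)=e^{2\pi ix(v)}$ is
constant for $v\in\Lambda\cap V_0$, and has integral $0$ for all other
$v\in\Lambda$. Also, $\chi_v\circ T_j^n=\chi_{\exp(n\xi_j)v}$.

For $v\ne0$, the number $x(v)$ is irrational for almost every $x$. By Weyl's
theorem,
\begin{equation}\label{E:Weyl}
\E_{n\in[N]}\chi_{P(n)}\to0\quad\text{for every nonconstant polynomial }
P\colon\Z\to\Lambda.
\end{equation}
Since $\ker\xi_j=V_0$, it follows that each $T_j$ is totally ergodic.

Let $\CY$ be the factor whose $L^2$ space is spanned by the $\chi_v$ with
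$v\in\Lambda\cap V'$. We claim that $\CZ_{\kappa-1}\subseteq\CY$. Write
$\chi_v\circ h=\chi_{\rho(h)v}$. By ergodicity,
$\norm{\chi_v}_{\square^\kappa(H)}^{2^\kappa}$ is the density of the tuples with
\[
(\rho(k_{\kappa-1}^0)-\rho(k_{\kappa-1}^1))\cdots
(\rho(k_1^0)-\rho(k_1^1))v\in V_0.
\]
This is a polynomial condition in Mal'cev coordinates. If $v\notin V'$, it
does not hold identically, because each $\xi_j$ is a linear combination of
operators $\rho(h)-1$. So $\norm{\chi_v}_{\square^\kappa(H)}=0$ for $v\notin V'$.
These functions span $L^2(\CY)^\perp$, and the claim follows under either
convention for the Host-Kra factors.

To match \cite[Problem 16]{KKS}, write $X=G/\Gamma$, where $G$ is generated by
$H$ and the translations. Then $\gamma_\kappa(G)$ contains the translations that
annihilate $\Lambda\cap V'$, so $G/\gamma_\kappa(G)\Gamma$ is a factor of $\CY$ as
well.

\subsection{Proof of Theorem~\ref{T:sharp}}
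Let $R=2^\kappa$ and $B=\kappa R+1$. Put $q_j(n)=n^{B^j}$ for $j<m$, and
$q_m=-(q_1+\cdots+q_{m-1})$. Distinct monomials in $q_1,\ldots,q_{m-1}$ of degree
at most $\kappa R$ are distinct powers of $n$. For $i\ge2$, the expansion of
$q_m^i$ contains a mixed monomial. So up to scalars, the only linear relation
among the polynomials $q_j^i$, with $j\in[m]$ and $i\in[\kappa R]$, is
$\sum_jq_j=0$. Our sequences are
\[
T_j^{q_j(n)^r},\qquad j\in[m],\ r\in[R].
\]
For $v_{j,r}\in\Lambda$, we have
$\prod_{j,r}\chi_{v_{j,r}}\circ T_j^{q_j(n)^r}=\chi_{P(n)}$, where
\[
P(n)=P(0)+\sum_jP_j(q_j(n)),\qquad
P_j(t):=\sum_{r=1}^R(\exp(t^r\xi_j)-1)v_{j,r}.
\]
The polynomial $P_j$ has degree at most $\kappa R$, has coefficients in
$\xi_jV$, and has linear coefficient $\xi_jv_{j,1}$.

\emph{Joint ergodicity on $\CY$.} Let all $v_{j,r}\in V'$, and suppose that $P$
is constant. Then there is $y\in V$ with $P_j(t)=ty$ for all $j$. By
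Lemma~\ref{L:module}, $y=cw$ and $v_{j,1}\in cv_j+V_0$ for some $c\in\Q$. Since
$v_j\notin V'$, we have $c=0$. Hence $P_j=0$, and induction on $r$ gives
$\xi_jv_{j,r}=0$. So $P$ is constant only if all the $v_{j,r}$ lie in $V_0$. By
\eqref{E:Weyl}, the sequences are jointly ergodic on $\CY$, and hence on
$\CZ_{\kappa-1}$.

\emph{Failure on $X$.} Define $v_{j,1}=v_j$, and for $r\ge2$,
\[
v_{j,r}=-\sum_{a\mid r,\ a<r}\frac{\xi_j^{\,r/a-1}}{(r/a)!}\,v_{j,a}.
\]
Since $r/a-1\ge\log_2(r/a)$, induction gives
$v_{j,r}\in\xi_j^{\lceil\log_2r\rceil}V$. So $v_{j,r}=0$ for $r>R$. The recursion
makes the coefficient of $t^r$ in $P_j$ vanish for every $r\ge2$. Thus
$P_j(t)=tw$, and $P$ is constant. After multiplying all the $v_{j,r}$ by a
common denominator, they lie in $\Lambda$. The averages then have modulus $1$,
whereas $\int\chi_{v_{j,1}}=0$. \qed

\section{Proofs of the joint ergodicity criteria}\label{S:proofs}

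\begin{proof}[Proof of Theorem~\ref{T:criteria}]
Both conditions are clearly necessary. Conversely, assume (ii). By (i), it
suffices to prove joint ergodicity on $\CD$. We use transfinite induction
along the Furstenberg-Zimmer tower. Joint ergodicity passes to inverse
limits by approximation.

Let $Y'\to Y$ be an isometric extension in the tower, and suppose that the
sequences are jointly ergodic on $Y$. Realize $Y'$ as a factor of an ergodic
extension $\tilde Y$ of $Y$ by a compact group $C$, so that $\CI(C)=Y$. By
Proposition~\ref{P:lowering}, the averages on $\tilde Y$ tend to $0$ whenever
$\nnorm{f_j}_{\kappa+1}=0$ for some $j$. This seminorm has the same value on
$Y'$ as on $\tilde Y$, so $\CZ_\kappa(Y')$ is characteristic on $Y'$. Since
$\CZ_\kappa(Y')\subseteq\CZ_\kappa(X)$, the sequences are jointly ergodic on
$Y'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:criteria}]
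Joint ergodicity implies both conditions, with $m=1$. Conversely, if
$\E(f_j|\CD)=0$, then $\nnorm{f_j}_r=0$ for all $r$. By
Proposition~\ref{P:comparison} with $K=\langle T_j\rangle$ and $H^\circ=H$, we
get $\nnorm{f_j}_{m,T_j}=0$. So (i) implies that $\CD$ is characteristic, and
Theorem~\ref{T:criteria} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:polynomial}]
Suppose that the sequences are jointly ergodic. If $E$ is an
$H_{i,j}$-invariant set, then
$\int1_E(g_i(n)x)1_E(g_j(n)x)\,d\mu=\mu(E)$ for all $n$. Averaging gives
$\mu(E)^2=\mu(E)$. This proves (i), and (ii) is clear.

Conversely, assume (i) and (ii). If $\Krat(H)$ is finite, then joint
ergodicity follows from Theorems~\ref{T:characteristic}
and~\ref{T:criteria}. It remains to show that $\Krat(H)$ is finite when
$d<\ell$.

If it is infinite, then $X$ has finite factors $H/B$ of unbounded size. In a
finitely generated nilpotent group, the index of $B$ is bounded in terms of
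the exponent of $H/B\gamma_2$. So for arbitrarily large $q$, the system has a
factor $\Z/q\Z$ on which $H$ acts through a surjective homomorphism $\theta$.
This factor lies in $\CZ_1$, because on it
$x_\emptyset=x_{\{1\}}+x_{\{2\}}-x_{\{1,2\}}$ holds $\mu^{[2]}$-almost surely. By
(ii), the map $n\mapsto(\theta(g_j(n)))_{j\in[\ell]}$ takes all $q^\ell$ values.
But if the polynomials involved have degree at most $k$, then this map has
period $k!\,q$ in each variable. So $q^\ell\le(k!\,q)^d$, which fails for large
$q$.
\end{proof}

Finally, let $T_1,\ldots,T_\ell$ be totally ergodic and generate a nilpotent
group $H$. Let $p_1,\ldots,p_\ell\in\Z[n]$ be linearly independent with
$p_j(0)=0$, and put $g_j(n)=T_j^{p_j(n)}$. Then $\Krat(H)$ is trivial. The group
$H_{0,j}$ contains a nonzero power of $T_j$. For $i\ge1$, the group $H_{i,j}$ has
finite index in $\langle T_i,T_j\rangle$, since this holds in the
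abelianization. So condition (i) of Theorem~\ref{T:polynomial} holds. By
\cite[Theorem 1.20]{KKS}, for totally ergodic nilrotations of a nilmanifold
$Y$ and such polynomials, the orbit $(T_j^{p_j(n)}y)_j$ is equidistributed in
$Y^\ell$ for almost every $y$. Together with \cite[Theorem 1.2]{CS23}, this
gives condition (ii). So the sequences are jointly ergodic, as predicted by
\cite[Conjecture 1.7]{KKS}.

\section{Open problems}

In several variables, Theorem~\ref{T:polynomial} carries an assumption that
is not needed for abelian groups. It enters only through the dependence on
$M$ in Proposition~\ref{P:comparison}.

\begin{problem}
Does Theorem~\ref{T:characteristic} hold when $\Krat(H)$ is infinite?
\end{problem}

The examples of Section~\ref{S:sharp} use $(\kappa+3)2^\kappa$ sequences, so
they say nothing about short averages.

\begin{problem}
For given $s$ and $\ell$, what is the smallest order that can replace
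$2^{s-1}$ in Theorem~\ref{T:criteria}?
\end{problem}

\end{document}
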